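\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tb}{\operatorname{tb}}

\begin{document}

\title{Torsion, Bindings and Bennequin's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Etnyre and Vela-Vick that a Giroux torsion layer meets the binding of every supporting open book. From a layer missing the binding we construct a Legendrian unknot in the standard $\R^3$ that violates Bennequin's inequality.
\end{abstract}

\maketitle

\section{Introduction}

By Giroux's work \cite{Gi02}, every cooriented contact structure on a closed 3--manifold is supported by an open book. One can therefore ask how the geometric features of a contact structure are placed relative to the pages and the binding. This note concerns Giroux torsion.

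Write $v=(x,y)$ for a point of $\R^2$ or of $T^2=\R^2/\Z^2$, and put $e(t)=(\cos t,\sin t)$. A \emph{torsion layer} in a contact 3--manifold is an embedded copy of $T^2\times[0,2\pi]$ on which the contact structure is the kernel of
\begin{equation}\label{eq:layer}
e(t)\cdot dv=\cos t\,dx+\sin t\,dy.
\end{equation}
A manifold has \emph{no Giroux torsion} if it contains no such layer. The following result is due to Vela-Vick \cite{Ve} for connected bindings, and to Etnyre and Vela-Vick \cite{EV} in general.

\begin{theorem}\label{thm:main}
If an open book $(B,\pi)$ supports the closed contact 3--manifold $(Y,\xi)$, then $(Y-B,\xi)$ has no Giroux torsion. That is, every torsion layer in $(Y,\xi)$ meets $B$.
\end{theorem}

Etnyre and Vela-Vick show that a sutured Floer invariant of $B$ is nonzero, and then apply the vanishing theorem of Ghiggini, Honda and Van Horn-Morris \cite{GHV}. (We neither use nor reprove their nonvanishing result.) Wendl \cite{We} extended Theorem~\ref{thm:main} to planar torsion by means of punctured holomorphic curves. The shortest earlier route known to us was outlined in \cite[Remark 4.1]{We} and carried out by Klukas \cite{Kl}. One embeds the complement of a neighborhood of $B$ in an exactly fillable manifold, and quotes Gay's theorem \cite{Ga} that torsion obstructs strong fillings. In each of these proofs the torsion itself is handled by Floer homology, holomorphic curves or gauge theory.

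The proof below stays in dimension three and quotes no theorem about torsion. Nor does it use convex surfaces or any classification of contact structures. Its only input from contact topology is Bennequin's original inequality for unknots in $\R^3$, which was proved with braids.

Here is the idea. In the universal cover of $Y-B$, a torsion layer becomes a slab. Take two distant translates of an arc that lies in a page and crosses the slab. They close up to a Legendrian unknot whose projection has two crossings, so that $\tb\geq-2$. The slab has enough room to carry one arc once around the other by a contactomorphism. This puts a full twist in the spanning disk and raises $\tb$ by two, which is impossible.

The use of Bennequin's inequality in a covering space to control twisting goes back to Kanda \cite{Ka} and Giroux \cite{Gi00}. A covering argument of Giroux, recorded by Massot \cite[Section 1]{Ma}, bounds torsion on Seifert manifolds; it relies on the classification of tight structures on $T^2\times I$. Two other devices below are also borrowed. Unwrapping a Reeb flow to obtain a product is a familiar way to prove tightness, and the formula in Lemma~\ref{lem:loop} is the classical parametrization of a plane front by its support function.

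\section{Background notions and results}

All 3--manifolds are connected, and contact manifolds are oriented by $\alpha\wedge d\alpha$. The fibration $\pi\colon Y-B\to S^1$ of an open book is the angular coordinate on a tubular neighborhood $B\times D^2$, and we write $\theta$ for its value. Pages are cooriented by $d\theta$, and $B$ is oriented as their boundary. The open book \emph{supports} $\xi$ if $\xi=\ker\alpha$ for a form with $\alpha>0$ on $B$ and $d\alpha>0$ on the pages.

For a Legendrian knot $L$ bounding a disk, $\tb(L)$ is the number of right-handed turns that a vector field transverse to $\xi$ makes along $L$, relative to the disk.

\begin{theorem}[Bennequin \cite{Be}]\label{thm:benn}
Every Legendrian unknot $L$ in the standard contact $\R^3$ has $\tb(L)\leq-1$.
\end{theorem}

Let $\lambda$ be a primitive of an area form on a surface $P$, and give $P\times\R$ the contact form $dz+\lambda$. An immersed arc in $P$ has a Legendrian lift, along which $z$ changes by $-\int\lambda$.

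\begin{remark}\label{rem:disk}
Let $D\subset P$ be a compact disk. By Moser's argument we can identify $(D,d\lambda)$ with a round disk in $\R^2$. Then $\lambda=x\,dy+df$ on $D$, and extending $f$ over the plane extends $\lambda$. In this way $D\times\R$ becomes a subset of $(\R^2\times\R,\ker(dz+\lambda))$, which is the standard contact $\R^3$ in the coordinates $(x,y,z+f)$.
\end{remark}

We need two observations about \eqref{eq:layer}. First, its volume form is $-dx\wedge dy\wedge dt$. Hence a vector in the $v$--plane that turns with $t$ in the same sense as $e(t)$ makes \emph{left-handed} turns.

Second, a torsion layer in the interior of a contact manifold extends to $T^2\times J$, where
\[
J=[-\epsilon,2\pi+\epsilon]
\]
for some $0<\epsilon<1$. Indeed, extend $\partial_t$ to a Legendrian vector field, and extend $v$ to be constant on its flow lines. Then $\xi=\ker(e(\tau)\cdot dv)$ for a function $\tau$ extending $t$, and the contact condition makes $\tau$ a coordinate along those lines.

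Finally, we use a classical topological fact. A torus is \emph{incompressible} if it has no compressing disk; by the loop theorem it is then $\pi_1$--injective.

\begin{theorem}[Roussarie \cite{Ro}, Thurston \cite{Th}]\label{thm:torus}
Let $M$ be a compact oriented 3--manifold that fibers over $S^1$, with connected fibers having nonempty boundary. Every incompressible torus in the interior of $M$ is isotopic to one transverse to all the fibers.
\end{theorem}

\section{Legendrian unknots from torsion layers}

Fix an open book $(B,\pi)$ supporting $(Y,\xi)$, and a form $\alpha$ as in the definition. We begin by describing the universal cover.

\begin{lemma}\label{lem:cover}
Every compact subset of $Y-B$ contact embeds in the interior of a compact contact manifold $M$ with the following properties. It has a fibration $\theta\colon M\to S^1$ whose fibers are connected and have nonempty boundary. Its universal cover is
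\[
E=(P\times\R,\ \ker(dz+\lambda)),
\]
where $P=P\times\{0\}$ is the zero level of the lifted function $\theta\colon E\to\R$ and is the universal cover of a fiber. The field $\partial_z$ is invariant under deck transformations, and $d\theta(\partial_z)>0$.
\end{lemma}

\begin{proof}
Remove from $Y$ an open tube around $B$, so thin that it misses the given set and that $\alpha$ is positive on the boundaries of the truncated pages. The line field $\xi\cap\ker d\theta$ is then transverse to each boundary torus. Following its leaves gives positively oriented collar coordinates $(\rho,\varphi,\theta)$, with $\rho$ increasing outward and $\varphi$ running along the page boundaries, in which $\alpha(\partial_\rho)=0$. Thus
\[
\alpha=F\,(d\varphi-G\,d\theta)
\]
for functions $F>0$ and $G$. Positivity of $d\alpha$ on the pages means $\partial_\rho F>0$, and the contact condition means $\partial_\rho G>0$. Lengthen the collars, and extend $F$ and $G$ so that they keep increasing in $\rho$ and are constant on each new boundary torus. Call the result $M$.

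Since $\alpha$ restricts to a closed form on $\partial M$, its Reeb field is tangent to $\partial M$, and so has a complete flow. The derivative of $\theta$ along this flow is positive, and is bounded away from zero by compactness. Hence every Reeb orbit in $E$ meets $P=\theta^{-1}(0)$ exactly once. Take $z$ to be the Reeb time from $P$, and $\lambda=\alpha|_P$.
\end{proof}

The next lemma is where the length $2\pi$ of a torsion layer matters.

\begin{lemma}\label{lem:loop}
For each nonzero $\gamma\in\R^2$ there is a smooth loop $w\colon J\to\R^2-\{0\}$, equal to $\gamma$ near $\partial J$, such that
\begin{enumerate}
\item the map $(v,t)\mapsto(v+w(t),t)$ preserves the form \eqref{eq:layer}, and
\item $w$ winds once around the origin, in the same sense as $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a function $h$ on $J$, put $w=he+h'e'$. Then $w'=(h+h'')e'$ is orthogonal to $e$, which gives (1). The function $h_0=\gamma\cdot e$ yields the constant loop $\gamma$. It has consecutive simple zeros $t_0,\,t_0+\pi\in[0,2\pi]$, so it has the same sign at the two ends of $J'=[t_0-\epsilon,t_0+\pi+\epsilon]$. Change it on a compact subset of the interior of $J'$ to a function $h$ with no zero in $J'$.

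On $J'$ we have $w\cdot e=h\neq0$. So $w$ never vanishes, and the angle from $e$ to $w$ changes by less than $\pi$ in absolute value. As $e$ turns through $\pi+2\epsilon$, the loop $w$ turns through an angle between $2\epsilon$ and $2\pi+2\epsilon$. This angle is a multiple of $2\pi$, so it equals $2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $Y-B$ contains a torsion layer. Then there is a contact embedding $j_1$ of $T^2\times J$ in the interior of a manifold $M$ as in Lemma~\ref{lem:cover}.

\smallskip\noindent\emph{Step 1: straightening the layer.}
The tori $j_1(T^2\times\{t\})$ are incompressible. Otherwise they all compress along the same slope, and on one of them a leaf of the characteristic foliation has that slope. The contact framing of this leaf and the framing given by its compressing disk both agree with the torus framing, so it has $\tb=0$. The disk lifts to $D\times\R\subset E$ for some compact disk $D\subset P$, contradicting Remark~\ref{rem:disk} and Theorem~\ref{thm:benn}.

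By Theorem~\ref{thm:torus}, we can isotope one of these tori to be transverse to the fibers. Reparametrize it by an isotopy so that the induced fibration $T^2\to S^1$ is linear, and shrink the layer to a thin product neighborhood whose interval factors lie in fibers. This gives a smooth isotopy $j_s$, $s\in[0,1]$, from $j_1$ to an embedding $j_0$, which need not be contact. By $\pi_1$--injectivity the isotopy lifts to a family of proper embeddings
\[
j_s\colon\R^2\times J\to E,\qquad\text{with}\qquad\theta(j_0(v,t))=\ell(v)
\]
for a nonzero linear function $\ell$ whose kernel is spanned by a primitive vector $\gamma\in\Z^2$. We call the image $S_s$ of $j_s$ a \emph{slab}.

Let $g$ be the deck transformation corresponding to $\gamma$. It acts on every slab as translation by $\gamma$. It preserves $P$ and $\partial_z$, so $g(p,z)=(gp,z)$. With $w$ as in Lemma~\ref{lem:loop}, define diffeomorphisms $\Phi_s$ of $E$ by
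\[
\Phi_s=g\ \text{ outside }S_s,\qquad \Phi_s(j_s(v,t))=j_s(v+w(t),t).
\]
They depend smoothly on $s$, and $\Phi_1$ is a contactomorphism.

\smallskip\noindent\emph{Step 2: two Legendrian arcs.}
The slab $S_0$ meets $P$ in the strip $j_0(\R\gamma\times J)$, whose core covers a noncontractible simple closed curve in the fiber. Both sides of the strip contain points of $\partial P$. To see this, cut the fiber into a disk along arcs that form no bigons with the curve. One of the arcs meets the curve, and a suitable lift of that arc crosses the core exactly once. We may therefore choose a properly embedded compact arc $b\subset P$ with
\[
b\cap S_0=j_0(\{0\}\times J).
\]

Let $b_1$ be a Legendrian lift of $b$, and obtain $b_s$ from it by multiplying the $z$--coordinate by $s$, so that $b_0=b$. Fix a large integer $k$ and set
\[
c_s=\Phi_s^k(b_s).
\]
The arc $c_1$ is Legendrian. We claim that $b_s$ and $c_s$ are disjoint for every $s$. The union $C$ of the arcs $b_s$ is compact, so $g^kC\cap C=\emptyset$ for large $k$. This excludes intersections outside $S_s$, and also makes $b$ and $g^kb$ disjoint. Inside $S_s$, compactness gives a bound $|v|\leq r$ on $b_s$ that is independent of $s$. Since $\Phi_s^k$ adds $kw(t)$ to $v$, it suffices to take $k\min|w|>2r$.

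Frame $b_s$ by $\partial_z$, and frame $c_s$ by the image of $\partial_z$ under $\Phi_s^k$. Outside $S_s$ both framings are $\partial_z$. For $s=1$ both are transverse to the contact structure.

\smallskip\noindent\emph{Step 3: closing up.}
Consider the flat band and the twisted band
\begin{align*}
R&=j_0\{(\sigma\gamma,t):0\leq\sigma\leq k,\ t\in J\},\\
R'&=j_0\{(\sigma w(t),t):0\leq\sigma\leq k,\ t\in J\}.
\end{align*}
Both are embedded in $S_0$, and they agree near $\partial S_0$. Choose a compact disk $D\subset P$ that is a neighborhood in $P$ of the projections of $R$, $R'$ and all the arcs $b_s$, $c_s$. By Remark~\ref{rem:disk}, we regard $D$ as a round disk in $\R^2$, and $D\times\R$ as a subset of the standard $\R^3$. The rest of the construction takes place in this $\R^3$.

Let $Q$ be the part of $D$ between the disjoint chords $b$ and $g^kb$. It is a disk bounded by these chords and two arcs $d_\pm\subset\partial D$. Each chord separates $P$ and crosses the strip once, so $Q\cap S_0=R$. Consequently
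\[
Q'=(Q-R)\cup R'
\]
is an embedded disk in $D\times\R$, with boundary $b_0\cup d_+\cup c_0\cup d_-$.

The endpoints of $b_1$ and $c_1$ lie over those of $d_\pm$. Join the endpoints of $d_\pm$ by a plane arc $a_\pm$ outside $D$ that continues the chords smoothly and has a single curl, so that $a_\pm\cup d_\pm$ is a figure eight. Keep $a_+$ and $a_-$ in disjoint sectors of the plane. The difference of the areas of the two lobes of each figure eight can be any real number, and hence, by Stokes' theorem, so can $\int_{a_\pm}\lambda$. We may thus arrange that $a_\pm$ lifts to a Legendrian arc joining the corresponding endpoints of $b_1$ and $c_1$. This lift is embedded, because the two heights over the crossing differ by the area of the curl. The two lifts, together with $b_1$ and $c_1$, form a Legendrian knot $L$. Extending the framings of Step~2 by $\partial_z$ gives its contact framing.

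\smallskip\noindent\emph{Step 4: the contradiction.}
Let $s$ decrease from $1$ to $0$. The disjoint framed arcs $b_s$ and $c_s$ stay in $D\times\R$, and their endpoints move vertically; drag the two outer arcs along vertically. Then remove the two curls, and push the outer arcs onto $d_\pm$. This is an isotopy from $L$ to $\partial Q'$, so $L$ is an unknot. If we keep the framing $\partial_z$ on the outer arcs, removing a curl changes the framing number by $\pm1$. Therefore
\[
\tb(L)\geq n-2,
\]
where $n$ is the number of right-handed turns that the final framing makes along $\partial Q'$, relative to $Q'$.

Outside $S_0$, the disk $Q'$ lies in $P$ and the framing is $\partial_z$, so there is no contribution to $n$. Inside $S_0$, the boundary of $Q'$ consists of the edges $t\mapsto(0,t)$ and $t\mapsto(kw(t),t)$. Identify their normal bundles with the $v$--plane. The map $\Phi_0^k$ respects these identifications, so the framing is given on both edges by the same vector $u(t)$. Since $d\theta(\partial_z)>0$, this vector stays in the half-plane $\ell>0$. The band $R'$, on the other hand, has direction $w(t)$ along both edges. It starts and ends on the line $\ell=0$, and makes one full left-handed turn by Lemma~\ref{lem:loop}. Relative to $Q'$, the framing therefore makes one right-handed turn along each edge.

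Thus $n=2$ and $\tb(L)\geq0$, which contradicts Theorem~\ref{thm:benn}.
\end{proof}

\end{document}
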